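\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}
\nolinenumbers
\hideLIPIcs

\title{Shifted Quadtrees and Explicit Pair Decompositions on the Real-RAM}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{quadtrees, well-separated pair decomposition, Real-RAM}

\theoremstyle{definition}
\newtheorem{invariant}{Invariant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
De Berg, Conradi, van der Hoog and Rotenberg recently showed how to maintain a linear-size quadtree with a packing property on a Real-RAM, in $O(\log n)$ worst-case time per update. They conjectured that, in this model, an explicit well-separated pair decomposition (WSPD) admits no sublinear worst-case update time.

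We strengthen their theorem and refute their conjecture, in every fixed dimension $d$. Within their bounds, we maintain $d+1$ such quadtrees so that every subset of the points lies, in one of the trees, in a cell whose size is proportional to its diameter. No smaller number of trees suffices. We then maintain an explicit $s$-WSPD with $O(s^dn)$ pairs, deterministically, in $O(\log n+s^d\log s)$ worst-case time per insertion or deletion. This is optimal in both $n$ and $s$ among algorithms that spend at least unit time on each new pair. It also improves on the randomised bound of Fischer and Har-Peled, which assumes that canonical quadtree cells can be computed in constant time.
\end{abstract}

\section{Introduction}

Many dynamic proximity algorithms rest on a quadtree, and they need one of three things from it. Some need a \emph{packing} bound on the number of large cells near a query. Some need a few \emph{shifted} trees, so that nearby points share a small cell in one of them~\cite{Chan98,Chan02,CHJ}. Others need an explicit \emph{well-separated pair decomposition}~\cite{CKdyn,FH}. De Berg, Conradi, van der Hoog and Rotenberg~\cite{BCHR} point out that the usual dynamic quadtrees do not run in bounded time on arbitrary real input without rounding. Their main theorem recovers packing. We recover all three.

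\subparagraph{The Real-RAM.}
Our model is that of~\cite{BCHR}. Real numbers can be stored, compared, added, subtracted, multiplied and divided at unit cost. There is no floor, no logarithm and no access to bits, and a real cannot serve as an address. We assume nothing about the spread of the input.

\subparagraph{Quadtrees.}
We use the following two notions from~\cite[Sections~3 and~4]{BCHR}. In both, boxes contain their lower facets and omit their upper facets.

\begin{definition}[Aligned quadtree]\label{def:aligned}
A node of an \emph{aligned quadtree} is a pair $(C,R)$ of a cube $C$, its \emph{cell}, and a box $R\subseteq C$, its \emph{range}. At the root, $R=C$. There are three kinds of node.
\begin{itemize}
\item A \emph{leaf} holds at most one point, from its range. Nodes with an empty range are leaves.
\item A \emph{regular node} has a child $(Q,R\cap Q)$ for each of the $2^d$ orthants $Q$ of $C$.
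\item A \emph{compressed node} has a single non-leaf child $(C^*,R\cap C^*)$, for some cube $C^*$.
\end{itemize}
The tree \emph{stores} $P$ if each point of $P$ is held by exactly one leaf.
\end{definition}

\begin{definition}[Packing property]\label{def:packing}
Let $D$ be a ball of radius $r$ and let $\rho>0$. Consider a set $\Pi$ of nodes, none an ancestor of another, whose ranges meet or touch $D$ and whose pairwise lowest common ancestors have cells of side length at least $\rho$. The tree has the \emph{packing property} if every such $\Pi$ has $O((1+r/\rho)^d)$ nodes.
\end{definition}

The main theorem of~\cite{BCHR} maintains one aligned quadtree with $O(n)$ nodes and the packing property in $O(\log n)$ worst-case time per update. We add the guarantee that shifted canonical quadtrees give on a machine with a floor function~\cite{Bern,Chan98}.

\begin{definition}[Shifting property]\label{def:shift}
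A family of aligned quadtrees storing $P$ has the \emph{shifting property} with constant $K$ if, for every $Q\subseteq P$ with at least two points, some tree has a node with all of $Q$ below it whose cell has side length at most $K\diam(Q)$.
\end{definition}

\subparagraph{Pair decompositions.}
For a node $v$ of a tree whose leaves are the points of $P$, let $P_v$ be the set of points below $v$. A subscript $2$ indicates the Euclidean metric.

\begin{definition}[Explicit WSPD~\cite{CK}]\label{def:wspd}
An \emph{$s$-WSPD} of $P$ is a family of pairs $\{A,B\}$ of disjoint non-empty subsets of $P$ with $\dist_2(A,B)\ge s\max\{\diam_2(A),\diam_2(B)\}$, such that any two distinct points are on opposite sides of exactly one pair. It is \emph{explicit} if it is stored as a rooted tree with leaf set $P$ and a list that has, for each pair $\{A,B\}$, pointers to nodes $u,v$ with $P_u=A$ and $P_v=B$.
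\end{definition}

Earlier work on maintaining such a decomposition, or a hierarchy from which one can be computed, falls into four groups.
\begin{enumerate}
\item \emph{Fair-split trees.} Callahan and Kosaraju~\cite{CKdyn} claim polylogarithmic updates using dummy points, but~\cite[Appendix~D]{BCHR} gives counterexamples to steps of that approach. Bespamyatnikh~\cite{Besp} uses a fair-split tree to maintain the closest pair in $O(\log n)$ time with algebraic operations only.
\item \emph{Randomly shifted quadtrees.} Fischer and Har-Peled~\cite{FH} update an explicit WSPD in $O(s^d(\log n+\log s)\log n)$ time with high probability. They need to compute canonical cells in constant time.
\item \emph{Bounds in other parameters.} The update time of Gao, Guibas and Nguyen~\cite{GGN} grows with the logarithm of the spread. That of Park and Mount~\cite{PM} is output-sensitive, so it grows with the number of pairs that happen to change.
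\item \emph{Hierarchies with lazy deletion.} Cole and Gottlieb~\cite{CG} maintain a hierarchy of nets in a doubling metric in $O(\log n)$ time. It underlies dynamic spanners~\cite{GR} and locality-sensitive orderings~\cite{LL}. Deleted points stay in the hierarchy, so a node may represent the empty set. The same is true of the tree in~\cite{BCHR}, from which a planar WSPD is recomputed in $O(s^2n)$ time.
\end{enumerate}
De Berg et al.~\cite[Section~1]{BCHR} conjecture that sublinear worst-case update time is impossible for an explicit WSPD on a Real-RAM.

\subparagraph{Contribution.}
Part~(i) of our theorem contains their main theorem, and part~(ii) disproves the conjecture.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $d\ge1$. Let $P\subset\R^d$ be subject to insertions and deletions, and let $n$ be its current size. A deterministic Real-RAM algorithm can maintain the following.
\begin{enumerate}
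\item[(i)] A family of $d+1$ aligned quadtrees storing $P$, in $O(n)$ space and $O(\log n)$ worst-case time per update. Each tree has the packing property, and the family has the shifting property with a constant that depends only on $d$.
\item[(ii)] For any given $s\ge2$, an explicit $s$-WSPD of $P$, in $O(s^dn)$ space and $O(\log n+s^d\log s)$ worst-case time per update. An update changes $O(1)$ nodes and edges of its tree, and each node occurs in $O(s^d\log s)$ pairs.
\end{enumerate}
\end{theorem}

The tree in~(ii) is a compressed hierarchy of nets, which we search using the quadtrees of~(i). Such hierarchies are standard~\cite{KL,GGN,HM,CG}. What we add is a way to keep every node non-empty while changing only $O(1)$ nodes per update. Both parts rely on a one-dimensional structure, the \emph{ruler}, that takes the place of the floor function. As in~\cite{BCHR}, the ranges of our quadtrees are nested but their cells need not be.

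\subparagraph{Organisation and preliminaries.}
Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:shift} proves part~(i), and Sections~\ref{sec:nets} and~\ref{sec:wspd} prove part~(ii). Hidden constants depend only on $d$, all upper bounds are worst-case, and $\log n$ stands for $\log(n+2)$. Distances without a subscript are in the maximum norm $\|\cdot\|$. Boxes are axis-parallel, $|R|$ is the longest side length of a box or interval $R$, and $\Box(x,r)=\{y:\|y-x\|\le r\}$.

\section{Lower bounds}\label{sec:lower}

A WSPD needs only $O(s^d)$ pairs per point, so one might hope for update time $O(\log n+s^d)$. We show that a single point can require more pairs than that.

\begin{theorem}\label{thm:lower}
Let $s\ge2$.
\begin{enumerate}
\item[(i)] There are arbitrarily large sets $P\subset\R^d$ with a point $p$ such that every $s$-WSPD of $P$ has $\Omega(s^d\log s)$ pairs with $\{p\}$ as one side.
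\item[(ii)] Every deterministic Real-RAM algorithm that maintains an explicit $s$-WSPD takes $\Omega(n\log n)$ time on some sequence of $n$ insertions.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Any point forms a singleton side in the pair that separates it from its nearest neighbour. So we may assume $s\ge6\sqrt d$. Let $p$ be the origin. For each of the $\Theta(\log s)$ integers $j\ge0$ with $2\sqrt d\,4^j<s$, let $G_j$ be a grid in $[4^j,2\cdot4^j]^d$ with spacing $h_j=3\sqrt d\,4^j/s\le4^j/2$. It has $\Theta(s^d)$ points. Let $P$ consist of $p$, these grids, and any number of distant points.

Take $x\in G_j$ and the pair $\{A,B\}$ with $p\in A$ and $x\in B$. Both sides have Euclidean diameter at most $\|x\|_2/s\le2\sqrt d\,4^j/s<\min\{1,h_j\}$. No other point is closer than $1$ to $p$ or closer than $h_j$ to $x$. Thus $A=\{p\}$ and $B=\{x\}$, and each grid point gives a different pair.

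(ii) A closest pair of $P$ occurs in the WSPD as two singletons. After inserting $n$ distinct collinear points, one scan of the structure therefore decides whether all their distances are at least $1$. The accepted inputs form at least $n!$ connected components, since a path between two orderings passes through distinct points at distance less than $1$. By Ben-Or's theorem~\cite{BenOr}, an algebraic computation tree that accepts a subset of $\R^n$ with $N$ components has depth $\Omega(\log N-n)$.
\end{proof}

The pairs in~(i) have no counterpart before $p$ is inserted or after it is deleted, and $p$ can be inserted and deleted repeatedly. Hence Theorem~\ref{thm:main}(ii) is optimal, even in the amortised sense, among algorithms that spend at least unit time on each such pair. We claim no $\Omega(s^d\log s)$ time bound for other algorithms. For constant $s$, the optimality is unconditional.

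\begin{theorem}\label{thm:hex}
For every $K$ there is a set $P\subset\R^d$ for which no family of $d$ aligned quadtrees has the shifting property with constant $K$.
\end{theorem}

\begin{proof}
This is the usual covering-dimension argument. Let $P=\{1,\dots,N\}^d$ with $N>2K+1$, and suppose such a family exists. For each $x\in P$, choose a tree and a node $v_x$ in it that lies above $P\cap\Box(x,1)$ and has side length at most $2K$. Colour $x$ by that tree. The Hex theorem~\cite{Gale} states that any colouring of $P$ with $d$ colours has a monochromatic path, with steps of length $1$ in the maximum norm, between two opposite facets. For consecutive points $x,y$ of this path, both $v_x$ and $v_y$ lie above $x$, so one is an ancestor of the other. A node $v_x$ of least depth therefore lies above the whole path. This gives $N-1\le2K$, a contradiction.
\end{proof}

\subsection{Why not keep the pairs on a quadtree?}

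Store the points $-4^{-1},\dots,-4^{-n}$ in a quadtree that splits its root $[-1,1)$, and insert the point $0$. The root is the only node that contains both $0$ and an old point, so $n$ new pairs are needed. The cause is that $0$ is a cell boundary at all scales at once.

With a floor function, one could put the boundaries for scale $2^i$ at the \emph{odd} multiples of $2^i$. An interval of length $r$ would then contain boundaries of only $O(1)$ scales above $r$. At every other scale above $r$, a new point would look the same as a neighbour at distance $r$. This idea guides our construction. It leaves two problems: such boundaries must be found without rounding (Section~\ref{sec:ruler}), and they are not nested, so they do not by themselves define a tree (Section~\ref{sec:nets}).

\section{A family of shifted quadtrees}\label{sec:shift}

\subsection{Rulers}\label{sec:ruler}

A \emph{request} consists of a bounded non-empty open interval $I$ and a colour from $\{0,\dots,d\}$. Its \emph{length} is $|I|$. A \emph{ruler} answers each request with a point of $I$, called a \emph{mark}, and may return the same mark several times. A mark \emph{has reach $\rho$} if it has been returned for a request of length at least $\rho$.

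\begin{lemma}[Ruler]\label{lem:ruler}
There are a constant $\kappa$ and a ruler that, after $m$ requests, uses $O(m)$ space, answers a request in $O(\log m)$ time, and has the following properties.
\begin{enumerate}
\item[(i)] Distinct marks of reach $\rho$ are at distance at least $\rho/\kappa$.
\item[(ii)] Requests of different colours receive different marks.
\item[(iii)] Given $r>0$ and a closed interval $J$ with $|J|\le r$, we can compute in $O(\log m)$ time $O(1)$ numbers such that every request of length at least $r$ that was answered in $J$ has its length within a factor $\kappa$ of one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=12(d+3)$ and $\kappa=\beta^3$. We keep a search tree of positive reals, called \emph{units}, any two of which differ by a factor of at least $\beta$. For a request $I$ we use a unit $\lambda\in(|I|/\beta^2,|I|]$. If there is none, we add the unit $|I|/\beta$, which preserves the separation. Each mark has a unit and a colour, and we maintain two conditions.
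\begin{enumerate}
\item[(a)] Two marks with units $\lambda$ and $\mu$ are at distance at least $\min\{\lambda,\mu\}/\beta$.
\item[(b)] Two marks with the same colour and the same unit $\lambda$ are more than $\lambda/4$ apart.
\end{enumerate}
We keep the marks in a search tree by position, storing the largest unit in each subtree. By~(a), an interval of length $O(\lambda)$ contains $O(1)$ marks of unit at least $\lambda$, and we can list them in $O(\log m)$ time.

If $I$ contains a mark of unit $\lambda$ and of the requested colour, we return it. Otherwise, we create such a mark in the closed interval $I_0$ of length $\lambda/4$ concentric with $I$. Every position in $I_0$ is at distance at least $3\lambda/8$ from the complement of $I$, and so satisfies~(b).

\subparagraph*{Some position satisfies (a).}
Let $\mu$ be a unit and $H$ a closed interval of length $\mu/4$. By~(b), $H$ contains at most $d+1$ marks of unit $\mu$. By~(a), it contains at most one mark of a larger unit. Cut $H$ into $d+3$ pieces of length $3\mu/\beta$. Some piece has none of these marks in its interior. Its closed middle third $H'$ has length $\mu/\beta$ and is at distance at least $\mu/\beta$ from all marks of unit at least $\mu$.

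Apply this to $I_0$ and $\lambda$, and call the result $I_1$. We can compute $I_1$ in $O(\log m)$ time. The next unit below $\lambda$ is at most $|I_1|$, so the argument can be repeated for that unit inside $I_1$, and so on through all smaller units. Hence some $y\in I_1$ is at distance at least $\mu/\beta$ from every mark of unit $\mu$, for all $\mu<\lambda$. Any such $y$ satisfies~(a).

\subparagraph*{Finding the position.}
Let $g(y)$ be the least $\mu$ such that a mark of unit $\mu$ is at distance less than $\mu/\beta$ from $y$, or $\infty$ if there is none. We have shown that $g(y)\ge\lambda$ for some $y\in I_1$, so it suffices to maximise $g$ over $I_1$. The function $g$ is constant on each of $O(m)$ pieces, which are points and open intervals. A new mark replaces $g$ by $\min\{g,\lambda\}$ on one interval.

We store the pieces in the leaves of a balanced tree. Each node holds the maximum over its subtree and a pending upper bound for that subtree, which is handed to its children before the node is traversed or rotated. Imposing an upper bound commutes with taking a maximum. Thus splitting a piece, imposing a bound on an interval, and finding a maximiser in an interval each take $O(\log m)$ time.

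\subparagraph*{The three properties.}
A mark of reach $\rho$ has unit greater than $\rho/\beta^2$, so~(a) gives~(i). Property~(ii) holds by construction. For~(iii), we list the marks in $J$ of unit greater than $r/\beta^2$ and return their units.
\end{proof}

\subsection{Cut trees and their invariants}

We first build binary trees that alternate between shrinking and splitting a box, in the manner of~\cite{Arya,Besp,BCHR}. Boxes in this section are half-open.

\begin{definition}[Cut tree]
Each node of a \emph{cut tree} has a box as its range, and is of one of two kinds.
\begin{itemize}
\item A \emph{slot} is either a leaf holding at most one point of its range, or has a single child. This child is a cut node whose range is contained in that of the slot.
\item A \emph{cut node} has a bounded range $W$ and a hyperplane $x_j=m$ that divides $W$ into two non-empty boxes. These are the ranges of its two children, which are slots.
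\end{itemize}
The root is a slot. Its range is $\R^d$, or the bounding cube if one is prescribed.
\end{definition}

We store $P$ in $d+1$ cut trees, one per colour. They share a single ruler, and each tree makes requests only in its own colour. We maintain two invariants.

\begin{invariant}[Cuts]\label{inv:cut}
If a cut node has range $W$ and hyperplane $x_j=m$, then $m$ is a mark of the tree's colour with reach $|W|/18$.
\end{invariant}

\begin{invariant}[Facets]\label{inv:facet}
Let a cut node have range $W$ and its parent range $R$. Each facet of $W$ either lies in the corresponding facet of $R$, or its coordinate is a mark of the tree's colour with reach $|W|/3$.
\end{invariant}

\subparagraph{From cut trees to aligned quadtrees.}
Consider a cut node with range $W=\prod_k[a_k,b_k)$ and hyperplane $x_j=m$, and let $w=|W|$. We replace it by a path of three nodes. The first two are compressed, with cells $\prod_k[a_k,a_k+w)$ and $\prod_k[b_k-w,b_k)$. These cubes intersect in $W$, so the second node has range $W$. The third node is regular. Its cell has side length $2w$, and its centre has coordinate $m$ in direction $j$ and $a_k$ in every other direction $k$. This cell contains $W$, and exactly two of its orthants meet $W$. They become the cells of the two slots, and the other orthants become empty leaves.

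If the root has range $\R^d$, we replace it by any cube containing the range of its child, or its point. The result is an aligned quadtree, and $O(1)$ changes to the cut tree cause $O(1)$ changes to it.

\subsection{Inserting a point}

To insert $p$, we find the deepest node whose range contains $p$. This is always a slot. We use an edge-oracle tree~\cite{LSS}, implemented by a top tree~\cite{Top} as in~\cite[Appendix~A]{BCHR}. In a tree of bounded degree with nested ranges and disjoint sibling ranges, it supports this search and the insertion or removal of an edge in logarithmic time and linear space.

\begin{lemma}[Insertion]\label{lem:insert}
Given this slot, we can insert $p$ with $O(1)$ requests and $O(1)$ changes to the cut tree, preserving Invariants~\ref{inv:cut} and~\ref{inv:facet}.
\end{lemma}

\begin{proof}
Let $R$ be the range of the slot. If the slot is an empty leaf, it receives $p$. Otherwise, let $A$ be its point or the range of its child, so that $p\in R\setminus A$. Let $\prod_k[u_k,v_k]$ be the closed bounding box of $A\cup\{p\}$, and let $b>0$ be its longest side length. For each $k$, we request marks $u_k'\in(u_k-b,u_k)$ and $v_k'\in(v_k,v_k+b)$. We set $W=R\cap\prod_k[u_k',v_k')$. Then $W$ contains $A$ and $p$. Since $|W|\le3b$, it satisfies Invariant~\ref{inv:facet}. We next choose a hyperplane that separates $A$ from $p$.

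\emph{Case 1: $|A|\le b/2$.} In a direction where the bounding box has length $b$, there is a gap of length at least $b/2$ between $A$ and $p$. We request a mark in this gap. It has reach $b/2\ge|W|/6$.

\emph{Case 2: $|A|>b/2$.} Now $A$ is a box, and $p$ violates the inequality of one of its facets. Since $p\in R$, this facet does not lie in the corresponding facet of $R$. By Invariant~\ref{inv:facet}, its coordinate is a mark of reach $|A|/3>b/6\ge|W|/18$. We cut there.

In both cases, Invariant~\ref{inv:cut} holds for the new cut node, which becomes the child of the slot. One of its children is a leaf holding $p$. The other has a range $R'$ with $A\subseteq R'\subseteq R$ and receives the old point or the old child. A facet of $A$ that lay in the corresponding facet of $R$ also lies in that of $R'$. So the old child still satisfies Invariant~\ref{inv:facet}.
\end{proof}

\subsection{Deleting a point}

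A deletion empties a leaf, which affects neither invariant. To keep the size linear we use global rebuilding~\cite{Overmars}, as in~\cite[Section~3.3]{BCHR}. A phase that begins with $N$ points lasts $\max\{1,\lceil N/4\rceil\}$ updates. During it, we build $d+1$ new trees with a new ruler. Each update is applied to both copies, transfers four of the surviving old points to the new copy, and frees a constant amount of the copy retired last. At the end of the phase, the new copy takes over. Each copy sees $O(N+1)$ insertions in its lifetime. Hence the space is $O(n)$ and the update time is $O(\log n)$.

\subsection{Packing and shifting}

Put $\gamma=18\kappa$. The following lemma completes the proof of Theorem~\ref{thm:main}(i).

\begin{lemma}\label{lem:shift}
Each of the $d+1$ aligned quadtrees has the packing property. For every $Q\subseteq P$ with at least two points, the lowest common ancestor of $Q$ in some cut tree has a range $W$ with $|W|\le\gamma\diam(Q)$. Thus the shifting property holds with constant $2\gamma$.
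\end{lemma}

\begin{proof}
Let $D$, $r$, $\rho$ and $\Pi$ be as in Definition~\ref{def:packing}, and let $z$ be the centre of $D$. In the range of each node of $\Pi$, choose a point of $\Box(z,r+\rho)$. The lowest common ancestor of two nodes of $\Pi$ is regular, so it comes from a cut node with $2|W|\ge\rho$. Its hyperplane separates the two chosen points, and by Invariant~\ref{inv:cut} it lies at a mark of reach $\rho/36$. Such marks are at least $\rho/(36\kappa)$ apart. The hyperplanes through them, in all $d$ directions, divide $\Box(z,r+\rho)$ into $O((1+r/\rho)^d)$ boxes. Each box contains at most one chosen point, which proves the packing property.

In each cut tree, the lowest common ancestor of $Q$ is a cut node whose hyperplane separates two points of $Q$. Among the $d+1$ trees, two use the same direction here. Let $W,W'$ be the two ranges and $m,m'$ the two marks. Then $|m-m'|\le\diam(Q)$. The colours differ, so $m\ne m'$. Lemma~\ref{lem:ruler}(i) and Invariant~\ref{inv:cut} give $|m-m'|\ge\min\{|W|,|W'|\}/\gamma$.
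\end{proof}

From now on, we use the quadtrees only through the next lemma, whose first part follows Chan~\cite{Chan02}. An \emph{$\ell$-sample} of $P$ for $\Box(z,r)$ is a subset of $P\cap\Box(z,r+\ell)$ that has a point within distance $\ell$ of each point of $P\cap\Box(z,r)$.

\begin{lemma}[Sampling]\label{lem:sample}
Let $P\neq\emptyset$ and $z\in\R^d$. In $O(\log n)$ time we can find a point $q\in P$ with $\|z-q\|\le\gamma\dist(z,P)$. For $r=O(\ell)$, we can find an $\ell$-sample of size $O(1)$ for $\Box(z,r)$ in the same time.
\end{lemma}

\begin{proof}
We keep the Euler tour of each cut tree in a balanced tree, flagging the subtrees that contain a non-empty leaf. This gives the predecessor and successor of a point in left-to-right order in $O(\log n)$ time. Point location detects whether $z\in P$. If not, we insert $z$, return the nearest of its predecessors and successors in the $d+1$ trees, and delete $z$. These count as two updates for the rebuilding. Apply Lemma~\ref{lem:shift} to $z$ and its nearest neighbour. The points below the resulting node are consecutive, so they include the predecessor or the successor of $z$. That point is within distance $\gamma\dist(z,P)$ of $z$.

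For the sample, we query $O(1)$ grid points, chosen so that every location in $\Box(z,r)$ is within $\ell/(\gamma+1)$ of one of them. If a point of $P$ is that close to a grid point, then it is within $\ell$ of the answer. We drop the answers outside $\Box(z,r+\ell)$.
\end{proof}

\section{A hierarchy with constantly many changes}\label{sec:nets}

We now construct the tree that carries the pairs. We define an infinite hierarchy and then show that a linear-size part of it suffices. Throughout, $P$ is non-empty.

\begin{definition}[Hierarchy]\label{def:hierarchy}
A \emph{ladder} is a doubly infinite increasing sequence of positive reals, called \emph{scales}, with consecutive ratios in $[100,10^4)$. A \emph{site} of scale $\ell=\ell(x)$ is a location $x\in\R^d$ together with closed \emph{inner} and \emph{outer} boxes satisfying
\[
\Box(x,\ell)\subseteq\mathrm{in}(x)\subseteq\Box(x,2\ell),\qquad
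\Box(x,9\ell)\subseteq\mathrm{out}(x)\subseteq\Box(x,10\ell).
\]
A set of sites of scale $\ell$ is a \emph{net} for $P$ if
\begin{enumerate}
\item[(N1)] any two sites are at distance at least $8\ell$,
\item[(N2)] each inner box contains a point of $P$, called a \emph{witness} of the site, and
\item[(N3)] each point of $P$ lies in an outer box.
\end{enumerate}
A \emph{hierarchy} is a ladder with one net per scale. The \emph{parent} of a site is the nearest site of the next larger scale, with ties broken lexicographically. The \emph{cell} of $x$ is $C(x)=\Box(x,11\ell(x))$.
\end{definition}

Sites need not be points of $P$, and no condition relates the nets of different scales. We can therefore repair one net without touching the others.

\subsection{Properties of the hierarchy}

By (N1), a site of scale $\ell$ is the unique nearest site of that scale to any location at distance less than $4\ell$ from it. We use this repeatedly.

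Let $p\in P$, and let $\ell$ be so small that no other point is within $12\ell$ of $p$. By (N3), some site of scale $\ell$ is within $10\ell$ of $p$. The witness of any such site is $p$, so the site is within $2\ell$ of $p$, and it is unique by (N1). For consecutive scales, one such site is the parent of the other. We say that $p$ is \emph{below} these sites and their ancestors. So $p$ is below exactly one site of each scale. Let $P_x$ be the set of points below $x$.

\begin{lemma}\label{lem:basic}
Let $x$ be a site of scale $\ell$.
\begin{enumerate}
\item[(i)] Each child $y$ of $x$ has $\|x-y\|\le10.02\ell$ and $C(y)\subseteq C(x)$. Hence $P_x\subseteq C(x)$, and $x$ has $O(1)$ children.
\item[(ii)] Every point of $P$ within $3\ell$ of $x$ belongs to $P_x$. In particular, $P_x$ contains the witnesses of $x$, and $x$ has a child.
\item[(iii)] If $x$ has only one child, then $\diam(P_x)\le\ell/4$ and $\dist(P_x,P\setminus P_x)\ge3\ell/4$.
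\end{enumerate}
\end{lemma}

\begin{proof}
(i) A witness of $y$ is within $0.02\ell$ of $y$ and within $10\ell$ of a site of scale $\ell$. This bounds the distance from $y$ to its parent. The cell of $y$ has radius at most $0.11\ell$, so it lies in $C(x)$. By (N1), the children are more than $8\ell/10^4$ apart, which bounds their number.

(ii) The site of the previous scale above such a point is within $0.11\ell$ of the point. It is therefore within $3.11\ell$ of $x$, and $x$ is its parent.

(iii) The set $P_x$ lies in the cell of the child, whose side length is at most $0.22\ell$. By~(ii), a point outside $P_x$ is more than $3\ell$ from $x$. It is thus more than $\ell$ from a witness of $x$, and more than $3\ell/4$ from every point of $P_x$.
\end{proof}

A site is \emph{branching} if it has at least two children. By~(ii), there are at most $n-1$ such sites. A site is \emph{essential} if it is branching, or is the parent or a child of a branching site. There are $O(n)$ essential sites, and we call all others \emph{free}.

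A \emph{chain} is a maximal path of non-branching sites. All its sites have the same set $X$ below them. Its ends are essential and its other sites are free. If it has no lower end, then $X$ is a single point. If it has no upper end, then $X=P$. We give these missing ends the scales $0$ and $\infty$. Suppose that $\ell$ lies between the scales of the two ends and differs from both by a factor of at least $100$. Applying Lemma~\ref{lem:basic}(iii) to the ends gives
\begin{equation}\label{eq:free}
\diam(X)\le\ell/400\qquad\text{and}\qquad\dist(X,P\setminus X)\ge75\ell.
\end{equation}
This isolation allows us to forget the free sites and their scales.

\begin{lemma}[Completion]\label{lem:complete}
Given a hierarchy, take any ladder that contains the scales of its essential sites. In each chain, replace the free sites by one new site for every scale of this ladder strictly between the scales of the ends. Place each new site at any point of the chain's set $X$, with any boxes allowed by Definition~\ref{def:hierarchy}. The result is a hierarchy. Its tree is obtained by making this replacement in the old tree, so it has the same essential sites.
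\end{lemma}

\begin{proof}
Consider the tree obtained by the replacement. An edge between two essential sites spans a ratio below $10^4$, so no new scale falls inside it. Hence the path above any point has exactly one site of each scale, and the sets below the sites of one scale partition $P$. Each site has a witness in its own set, which gives (N2).

A new site $x$ of scale $\ell$ satisfies~\eqref{eq:free}. So $x$ is at distance at least $73\ell$ from each site of scale at most $\ell$ whose set is disjoint from $X$. This gives (N1).

For (N3), consider a point $p$ and a scale $\ell$. If the site of scale $\ell$ above $p$ is new, then its outer box contains $p$ by~\eqref{eq:free}. Otherwise, that site is essential. Then $\ell$ is an old scale, and $p$ was in the outer box of some old site $y$ of scale $\ell$. Thus $\dist(p,P_y)\le12\ell$. If $y$ were free, then~\eqref{eq:free} would give $p\in P_y$, although the site above $p$ is essential. So $y$ is essential and still present.

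It remains to check that each edge leads to the nearest site of the next scale $\ell$. If one end is new, then both ends have witnesses in a set of diameter at most $\ell/400$. They are therefore less than $4\ell$ apart. If both ends are essential, then the upper end is still the first choice among the essential sites. It is within $11\ell$ of the lower end, whereas each new site of scale $\ell$ is at distance at least $73\ell$.
\end{proof}

\subsection{Storing the hierarchy}

Between operations, we store only the essential sites and the points, which we give scale $0$. Each is linked to its lowest stored proper ancestor. We call the result the \emph{stored tree}. A stored site is branching exactly if it has at least two children in this tree. A link between two sites is an edge of the hierarchy exactly if their scales have ratio below $10^4$. So we can test in constant time whether a stored site is essential.

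We keep the Euler tour of the stored tree~\cite{HK}, with one entry per visit to a node, in a balanced tree that records the largest scale in each subtree. Adding or removing a link takes $O(\log n)$ time. The scales of the stored sites are kept in a search tree with reference counts. We also maintain the structure of Lemma~\ref{lem:sample}.

Finally, we have two further rulers, an \emph{old} one and a \emph{current} one, for which we use a single colour. When we store a new site $x$ of scale $\ell$, we obtain the facets of its boxes from the current ruler. In each direction $k$, we request marks in
\[
(x_k-10\ell,\,x_k-9\ell),\quad(x_k-2\ell,\,x_k-\ell),\quad(x_k+\ell,\,x_k+2\ell),\quad(x_k+9\ell,\,x_k+10\ell).
\]

\begin{invariant}[Marked boxes]\label{inv:marked}
For each stored site of scale $\ell$, every facet coordinate of its two boxes was returned by the old or the current ruler for a request of length $\ell$. Each of these rulers has received $O(n)$ requests.
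\end{invariant}

During an operation, we work in one of the hierarchies given by Lemma~\ref{lem:complete}. We fix the choices in that lemma only when we need them, and leave the rest arbitrary. When the operation ends, we discard the free sites and the unused scales.

\begin{lemma}[Exposing sites]\label{lem:expose}
Let $z\in\R^d$, $0<a\le b=O(a)$ and $r=O(a)$. In $O(\log n)$ time we can fix all scales in $[a,b]$, and store and list $O(1)$ sites that include every site of these scales within distance $r$ of $z$.
\end{lemma}

\begin{proof}
Any finite set of positive reals with pairwise ratios at least $100$ extends to a ladder, namely to a maximal set with this property. If no stored scale lies in $(a/10^4,a]$, we add $a/100$. We walk upwards from a stored scale in this interval until we pass $b$. Whenever the present scale $\ell$ has no successor below $10^4\ell$, we add $100\ell$. All ratios remain at least $100$, and after $O(1)$ steps there is no room for a further scale in $[a,b]$.

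For each scale $\ell\in[a,b]$, take an $\ell$-sample for $\Box(z,r+2\ell)$. A site of scale $\ell$ within $r$ of $z$ has a sample point within $3\ell$. By Lemma~\ref{lem:basic}(ii), that point is below the site. So it suffices to find the site of scale $\ell$ above each sample point $q$.

Let $v$ be the highest stored ancestor of $q$ with scale at most $\ell$, possibly $q$ itself. In the Euler tour, $v$ immediately precedes the first entry after $q$ with scale greater than $\ell$. If there is no such entry, then $v$ is the root. Thus we find $v$ in $O(\log n)$ time. If $\ell(v)=\ell$, we list $v$. Otherwise, the required site is free and has not been chosen yet. We place it at $q$, link it directly above $v$, and list it.
\end{proof}

\subsection{Inserting and deleting a point}

Both updates use the same repair. Let $P'$ be a set that differs from $P$ at most in the point $z$. To \emph{refresh} scale $\ell$ at $z$, we remove all sites of that scale within $10\ell$ of $z$. We then go through an $\ell$-sample of $P'$ for $\Box(z,20\ell)$. We create a site at each sample point that is at distance at least $8\ell$ from all sites of scale $\ell$ present at that moment.

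\begin{lemma}[Refreshing]\label{lem:refresh}
A refresh turns a net for $P$ into a net for $P'$. It removes and creates $O(1)$ sites, all within $21\ell$ of $z$.
\end{lemma}

\begin{proof}
Condition (N1) and the second sentence hold by construction. A surviving site does not have $z$ as a witness, and a new site lies at a point of $P'$. This gives (N2). A point of $P'$ more than $20\ell$ from $z$ was in the outer box of a site more than $10\ell$ from $z$, and that site survives. Any other point of $P'$ is within $\ell$ of a sample point, and hence within $9\ell$ of a site. This gives (N3).
\end{proof}

Now let $P'$ arise from $P$ by inserting or deleting $p$. Sets of at most one point have no essential sites, so we may assume that $P\setminus\{p\}\neq\emptyset$. We can switch the structure of Lemma~\ref{lem:sample} between $P$ and $P'$ in $O(\log n)$ time. We use it to find a $\gamma$-approximate nearest neighbour $q$ of $p$ in $P\setminus\{p\}$, and put $r=\|p-q\|$. A scale $\ell$ is \emph{low} if $\ell<r/(100\gamma)$, \emph{high} if $\ell>2r$, and \emph{middle} otherwise. There are $O(1)$ middle scales, and there is at least one because $200\gamma\ge10^4$.

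The next lemma is the reason for using a ruler.

\begin{lemma}[Few high scales notice the update]\label{lem:few}
In $O(\log n)$ time we can find $O(1)$ high scales such that, at every other high scale, the net for $P$ is also a net for $P'$.
\end{lemma}

\begin{proof}
The point $q$ belongs to both $P$ and $P'$. A net therefore remains valid if each of its boxes contains both or neither of $p$ and $q$.

Consider a free site $x$ of high scale $\ell$. It lies at a point of its set $X$. If $q\in X$, then by~\eqref{eq:free} both $p$ and $q$ are within $\ell/400+r<\ell$ of $x$. If $q\notin X$, then both are more than $74\ell$ from $x$. So neither box of $x$ separates $p$ from $q$.

Suppose a box of an essential site of high scale $\ell$ contains exactly one of $p$ and $q$. In some direction $k$, one of its facet coordinates lies in the closed interval between $p_k$ and $q_k$. This interval has length at most $r$. By Invariant~\ref{inv:marked}, the coordinate was returned for a request of length $\ell>r$. We apply Lemma~\ref{lem:ruler}(iii) to the $d$ intervals and both rulers. We return all stored high scales within a factor $\kappa$ of one of the resulting $O(1)$ numbers. There are $O(1)$ such scales, and $\ell$ is among them.
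\end{proof}

We call these scales and the middle scales \emph{critical}. The update refreshes every critical scale at $p$ and leaves the other high scales alone.

At a low scale $\ell$, all other points are more than $100\ell$ from $p$. For an insertion, we add a site at $p$. It is more than $98\ell$ from the other sites, so we obtain a net for $P'$. For a deletion, we remove the unique site within $10\ell$ of $p$. Its outer box contains no other point, and no other site has $p$ as a witness, so again we obtain a net for $P'$. We call the sites added or removed at low scales the \emph{tail}. They form a path and have only $p$ below them. Hence only the highest site of the tail can be essential.

\begin{lemma}[Update]\label{lem:update}
This update yields a hierarchy for $P'$. It can be carried out in $O(\log n)$ time, with $O(1)$ requests and $O(1)$ changes to the stored tree. The same holds for a single refresh with $P'=P$.
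\end{lemma}

\begin{proof}
We have shown that every scale carries a net for $P'$. We next determine which edges change. Let $y$ be a site present in both hierarchies, and let $\ell$ be the next larger scale. By Lemma~\ref{lem:basic}(i), the parent of $y$ can change only if a site of scale $\ell$ within $11\ell$ of $y$ is added or removed. This cannot happen if $\ell$ is low. In that case $y$ has a witness other than $p$ and is more than $99\ell$ from $p$, whereas the tail site is within $2\ell$ of $p$. If $\ell$ is critical, then $y$ must be within $32\ell$ of $p$ by Lemma~\ref{lem:refresh}.

Every other changed edge joins an added or removed site to its parent. The highest site of the tail has its parent at a middle scale. Hence, apart from edges inside the tail, each changed edge has both ends at most one ladder step from some critical scale $\ell$, and within $O(\ell)$ of $p$. A site can become or cease to be essential only if it is an end of such an edge or is adjacent to one. It is then at most two steps from $\ell$, and again within $O(\ell)$ of $p$.

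We therefore proceed as follows, with a sufficiently large constant $K$.
\begin{enumerate}
\item In the hierarchy for $P$, use Lemma~\ref{lem:expose} to fix the middle scales. For each critical scale $\ell$, expose all sites within $K\ell$ of $p$ whose scale is at most two steps from $\ell$.
\item Refresh the critical scales. For an insertion, store $p$ and the highest site of the tail. For a deletion, remove $p$ and the $O(1)$ stored sites of the tail.
\item Compute the parent of each new site. For each critical $\ell$, recompute the parents of the sites of the preceding scale within $32\ell$ of $p$. All candidates are exposed or new.
\item Discard the exposed and new sites that are not essential, and the unused scales.
\end{enumerate}
By the previous paragraph, exactly the essential sites are now stored, with the correct links. We handled $O(1)$ sites, each in $O(\log n)$ time. A single refresh is the case of one critical scale and no tail.
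\end{proof}

\subparagraph{Renewing the rulers.}
A ruler never forgets a mark, so we replace the rulers in phases. A phase that begins with $N$ points lasts $\max\{1,\lceil N/4\rceil\}$ updates. At its start, the current ruler becomes the old one and we open an empty current ruler. For each ruler, we keep a list of the stored sites that use it. After each update, we repeat the following a constant number of times: take a site $x$ from the old list, if there is one, and refresh scale $\ell(x)$ at $x$. This removes $x$ and adds nothing to the old list.

The old list starts with $O(N)$ sites, so for a suitable constant it is empty when the phase ends. We free that ruler gradually during the next phase. A ruler receives $O(1)$ requests per update for one phase and is in use for two phases. This establishes Invariant~\ref{inv:marked}. The hierarchy itself is never exchanged for a rebuilt copy, so every update makes only $O(1)$ changes to the stored tree.

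\subsection{The contracted tree}

Let $T$ be the tree on the points and the branching sites in which the parent $\hat v$ of a node $v$ is its lowest branching proper ancestor. A point $p$ has scale $0$ and cell $\{p\}$. For the root $v$, we put $\ell(\hat v)=\infty$. A node $v$ \emph{crosses} a number $\tau>0$ if $\ell(v)<\tau\le\ell(\hat v)$.

\begin{theorem}[Dynamic maintenance]\label{thm:tree}
We can maintain $T$ in $O(n)$ space and $O(\log n)$ time per update. An update creates, destroys or changes the parent of $O(1)$ nodes. The scale and cell of a node never change, and the following hold.
\begin{enumerate}
\item[(i)] Internal nodes have at least two and at most $O(1)$ children. Scales strictly increase towards the root, and distinct scales differ by a factor of at least $100$. Cells are nested, and $|C(v)|=22\ell(v)$.
\item[(ii)] For all $z$, $r$ and $\tau$, there are $O((1+r/\tau)^d)$ nodes that cross $\tau$ and whose cell meets $\Box(z,r)$. If $r=O(\tau)$, we can list them in $O(\log n)$ time.
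\item[(iii)] Each non-root node $v$ has $\ell(v)\ge\ell(\hat v)/10^4$ or $\dist(P_v,P\setminus P_v)\ge\ell(\hat v)/10^5$.
\end{enumerate}
\end{theorem}

\begin{proof}
An edge of $T$ is a path of at most three links in the stored tree, which has bounded degree. So the update bounds follow from Lemma~\ref{lem:update}. Part~(i) follows from Lemma~\ref{lem:basic}(i).

For~(ii), let $\ell\ge\tau/10^4$ be the largest scale below $\tau$. If $v$ crosses $\tau$, then $\ell(v)\le\ell<\ell(\hat v)$. The site $x$ of scale $\ell$ at or above $v$ then has $P_x=P_v$ and $C(x)\supseteq C(v)$. Distinct nodes give distinct sites, and the relevant sites lie within $r+11\ell$ of $z$. Now (N1) gives the bound. To list the nodes, we expose these sites and descend $O(1)$ links from each. (For renewing the rulers, a search outside an update counts as an update.)

For~(iii), let $x$ be the child of $\hat v$ in the hierarchy on the path to $v$. Then $\ell(x)>\ell(\hat v)/10^4$. Either $x=v$, or $x$ has one child and $P_x=P_v$. In the second case we apply Lemma~\ref{lem:basic}(iii).
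\end{proof}

\section{An explicit well-separated pair decomposition}\label{sec:wspd}

We choose the pairs by the classical rule of splitting the larger node~\cite{CK,HM}. We phrase it so that whether two nodes form a pair depends only on them and their parents.

Two nodes $u,v$ of $T$ are \emph{far} if $\dist(C(u),C(v))>22ds\max\{\ell(u),\ell(v)\}$. For non-root nodes $u,v$, we call $t=\min\{\ell(\hat u),\ell(\hat v)\}$ their \emph{threshold}. Let $u^+=\hat u$ if $\ell(\hat u)=t$, and $u^+=u$ otherwise. Define $v^+$ in the same way. We call $u$ and $v$ \emph{partners} if
\[
\max\{\ell(u),\ell(v)\}<t,\qquad u,v\text{ are far},\qquad\text{and}\qquad u^+,v^+\text{ are not far}.
\]
Put $\sigma=22ds+44$. For partners, the cells of $u^+$ and $v^+$ have side length at most $22t$ and are at distance at most $22dst$. Hence
\begin{equation}\label{eq:close}
\diam\bigl(C(u)\cup C(v)\bigr)\le\sigma t.
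\end{equation}

\begin{lemma}\label{lem:wspd}
The pairs $\{P_u,P_v\}$, over all partners $u,v$, form an $s$-WSPD with $O(s^dn)$ pairs.
\end{lemma}

\begin{proof}
Each set $P_u$ is non-empty and has $\diam_2(P_u)\le22\sqrt d\,\ell(u)$. So far nodes have disjoint sets that satisfy the inequality of Definition~\ref{def:wspd}.

Let $p,q$ be distinct points. For $\tau\ge0$, let $p_\tau$ and $q_\tau$ be their highest ancestors of scale at most $\tau$. As $\tau$ grows, $(p_\tau,q_\tau)$ runs through a finite sequence of pairs. The first is $(p,q)$, which is far. The last consists of the root twice, and is not far. Cells and scales only grow along the sequence, so the far pairs form a prefix.

Non-root ancestors $u$ of $p$ and $v$ of $q$ occur together in this sequence exactly if $\max\{\ell(u),\ell(v)\}$ is less than their threshold. In that case, the next pair is $(u^+,v^+)$. Thus $u$ and $v$ are partners exactly if they are the last far pair. So $p$ and $q$ are covered exactly once.

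For the size, charge each pair to a member $u$ with $\ell(\hat u)=t$. The other member crosses $t$, and by~\eqref{eq:close} its cell lies within $\sigma t$ of the centre of $C(u)$. By Theorem~\ref{thm:tree}(ii), each of the $O(n)$ nodes is charged $O(s^d)$ times.
\end{proof}

\begin{lemma}\label{lem:partners}
A node $u$ has $O(s^d\log s)$ partners, and we can find them in $O(\log n+s^d\log s)$ time.
\end{lemma}

\begin{proof}
The root has no partners, so let $u$ be another node. Put $L=\ell(\hat u)$ and $L_0=L/(10^5\sigma)$, and let $z$ be the centre of $C(u)$. Let $v$ be a partner of $u$ with threshold $t\le L$. By Theorem~\ref{thm:tree}(iii) and~\eqref{eq:close}, either $t>\ell(u)\ge L/10^4$, or $\sigma t\ge\dist(P_u,P_v)\ge L/10^5$. In both cases, $t\ge L_0$.

\subparagraph*{The search.}
We list the $O(1)$ nodes that cross $\sigma L$ and whose cell meets $\Box(z,\sigma L)$, and we search downwards from them. We test each visited node $w$ for being a partner of $u$, in constant time. We \emph{expand} $w$, that is, visit its children, if
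\[
\ell(w)\ge L_0\qquad\text{and}\qquad C(w)\cap\Box\bigl(z,\sigma\min\{\ell(w),L\}\bigr)\neq\emptyset.
\]
The partner $v$ has $\ell(v)<t\le L$ and, by~\eqref{eq:close}, $C(v)\subseteq\Box(z,\sigma t)$. So $v$ is a starting node or lies below one. Each proper ancestor $w$ of $v$ has $\ell(w)\ge t\ge L_0$ and $C(w)\supseteq C(v)$, and is therefore expanded when visited. Thus the search reaches $v$.

\subparagraph*{Running time.}
A node of scale $\ell>0$ crosses $2\ell$, so Theorem~\ref{thm:tree}(ii) bounds the number of expanded nodes of each scale. For $L\le\ell<\sigma L$ this number is $O((\sigma L/\ell)^d)$. The scales grow geometrically, so these terms sum to $O(\sigma^d)$. Each of the $O(\log\sigma)$ scales in $[L_0,L)$ contributes $O(\sigma^d)$. Since degrees are bounded, we visit $O(s^d\log s)$ nodes in total. Finding the starting nodes takes $O(\log n)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
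We maintain $T$ and a doubly linked list of all pairs of partners. Each node also has a list of its own pairs, with cross pointers. By Lemma~\ref{lem:wspd}, this is an explicit $s$-WSPD, and it uses $O(s^dn)$ space.

To insert or delete a point, we first update $T$ by Theorem~\ref{thm:tree}. Call a node \emph{affected} if it was created, was destroyed, or received a new parent. There are $O(1)$ affected nodes. Whether two nodes are partners depends only on the scales and cells of these nodes and their parents. So the answer is unchanged for any two unaffected nodes.

We remove all pairs that contain an affected node. For each affected node of the new tree in turn, we find its partners and add the corresponding pairs, skipping partners that we have already treated. By Lemma~\ref{lem:partners}, applied before and after the update, this takes $O(\log n+s^d\log s)$ time.
\end{proof}

\end{document}
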